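\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}

\title{No way to tell:\\ The capacity of conditional disclosure of secrets is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In conditional disclosure of secrets, two parties send one message each,
and the pair of messages must reveal or hide a common secret according to
the inputs of the parties. Instances with the largest possible capacity,
$1/2$, have a simple combinatorial description. We show that no algorithm
decides whether an instance has capacity $5/12$, and that the same is true
of a sequence of values converging to $1/2$. The proof constructs, from a
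matroid of rank three, an instance whose optimal schemes must approximate
its rank function. A second construction shows that it is undecidable
whether the worst-case information ratio of secret sharing on a graph is
at most $3$. In both problems, the performance of linear schemes depends
on the characteristic of the field, and can be suboptimal over every
field.
\end{abstract}

\section{Introduction}
Conditional disclosure of secrets (CDS) \cite{GIKM} is one of the simplest
multi-party secrecy problems. Alice and Bob share a secret and some
randomness. Each has an input, and each sends a single message to a
referee who knows both inputs. For some input pairs the referee must
recover the secret, and for others the referee must learn nothing about
it. Introduced for private information retrieval, CDS has become a basic
component of general secret sharing schemes \cite{LV}. For long secrets,
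the natural figure of merit is the capacity, namely the largest number of
secret bits disclosed per transmitted bit. This is bounded below by an
absolute constant \cite{AA}. Li and Sun \cite{LS1} characterized the
instances that attain the maximum value $1/2$, and they determined the
linear capacity of further instances in \cite{LS1,LS2}. Determination of
the capacity of a general instance has remained open.

Several larger problems are now known to admit no algorithmic solution.
These include solvability in network coding \cite{Li}, the existence of an
ideal scheme for a general access structure \cite{KY}, and recognition of
almost entropic functions \cite{Yashfe} (see \cite{Chen} for recent
extensions). The reductions behind these results impose conditions on
many random variables at once, such as the requirement that one variable
be a function of several others. A CDS instance offers much less freedom.
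Each of its conditions involves the secret and just two messages, and a
single bound limits the sizes of all messages.

We prove that the capacity of CDS is nevertheless undecidable, even
arbitrarily close to the solved case of capacity $1/2$. We then obtain a
corresponding result for the worst-case information ratio of secret
sharing on graphs. Both proofs start from the theorems of K\"uhne and
Yashfe \cite{KY,Yashfe} on approximate representations of matroids. Our
contribution is to enforce such a representation when all decoding is
done by pairs and all sizes have a common bound. Two general devices that
we use appear in the network constructions of Chan and Grant \cite{CG}:
tight size limits force a prescribed entropy function, and a secrecy
constraint forces two nodes to share a key.

Section~\ref{sec:background} defines the two problems and states the
result on matroids that we need. In Section~\ref{sec:cds} we construct a
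CDS instance from a matroid. A certain rate is achievable if the matroid
is almost linear, and only if it is almost entropic.
Section~\ref{sec:graphs} gives a graph with the same property.
Section~\ref{sec:implications} draws consequences for linear schemes and
for linear programming bounds.

\section{Background}\label{sec:background}
All random variables take finitely many values. A \emph{scheme} on a
finite index set consists of a secret $S$ with $H(S)>0$ and variables
$X_v$, one for each index $v$. A set $A$ of indices is \emph{revealing} if
$H(S|X_A)=0$ and \emph{private} if $I(S;X_A)=0$. The \emph{cost} of the
scheme is $\max_v H(X_v)/H(S)$. Any scheme can be implemented by computing
each $X_v$ from $S$ and common randomness independent of $S$. A scheme is
\emph{linear} over a finite field $\F$ if the secret and the randomness
are uniform vectors over $\F$ and each $X_v$ is a linear function of them.

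\begin{definition}[CDS capacity \cite{LS1}]
An instance $\set I$ consists of disjoint finite input sets $\set A$ and
$\set B$, and two disjoint subsets of $\set A\times\set B$, the
\emph{qualified} and the \emph{unqualified} pairs. A scheme for $\set I$
has a uniform secret and a message $X_v$ for each
$v\in\set A\cup\set B$. Qualified pairs must be revealing and unqualified
pairs must be private. The \emph{capacity} $C(\set I)$ is $1/(2\rho)$,
where $\rho$ is the infimum of the costs of these schemes.
\end{definition}

As in \cite{LS1}, a pair may be neither qualified nor unqualified. Nothing
is required of such a pair.

\begin{definition}[Information ratio]
A scheme for a graph $G$ has a share $X_v$ for each vertex $v$. Edges must
be revealing and independent sets must be private. The (worst-case)
\emph{information ratio} $\sigma(G)$ is the infimum of the costs of these
schemes.
\end{definition}

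Sizes are often measured by the logarithm of the alphabet size instead of
by entropy, with a uniform secret. Our results hold under either
convention, because the lower bounds apply to entropies and the
constructions bound lengths.

For a polymatroid $g$ we write unions by juxtaposition, and set
$g(A|B)=g(AB)-g(B)$ and $g(A;B|P)=g(A|P)-g(A|BP)$. We say that $B$
\emph{determines} $A$ if $g(A|B)=0$. We use the chain rule and the
triangle inequality $g(A|P)\le g(A|B)+g(B|P)$ without comment. A
polymatroid is \emph{almost entropic} if it is a limit of entropy
functions. These polymatroids form a closed convex cone \cite{ZY}. If $g$
is almost entropic then so is $g(\cdot|P)$, since a conditional entropy
function is an average of entropy functions.

The optimal cost $\rho$ need not be attained, so we pass to a limit. Fix
$\kappa>0$ and a sequence of schemes whose costs tend to $\rho$. Along a
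subsequence, the functions $\kappa H(\cdot)/H(S)$ converge to an almost
entropic $h$ with $h(S)=\kappa$. We call $g=h(\cdot|S)$ a \emph{profile}.
It is almost entropic, and $g(v)\le\kappa\rho$ for every $v$. We have
$g(A)=h(A)$ for private $A$, and $g(A)=h(A)-\kappa$ for revealing $A$. The
following inequality is the standard starting point of the entropy method
in secret sharing \cite{CDGV}.

\begin{lemma}\label{lem:key}
If $Pu$ and $Pv$ are private and $uv$ is revealing, then
$g(u;v|P)\ge\kappa$.
\end{lemma}
\begin{IEEEproof}
The sets $Pu$, $Pv$ and $P$ are private and $Puv$ is revealing. Hence
$g(u;v|P)=h(u;v|P)+\kappa$.
\end{IEEEproof}

Let $M$ be a simple matroid of rank three, with ground set $E$ and rank
function $r$. Its elements are \emph{points} and its flats of rank two are
\emph{lines}. We call $M$ a \emph{generated plane} if $E$ can be obtained
from some basis by repeatedly adjoining the line through two points
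already obtained.

\begin{lemma}\label{lem:plane}
Let $M$ be a generated plane and let $\phi$ be a polymatroid on $E$.
Suppose $\phi\le1$ on points, $\phi\le2$ on lines and $\phi=3$ on bases.
Then $\phi=r$.
\end{lemma}
\begin{IEEEproof}
Every pair of points extends to a basis, so $\phi$ equals $1$ on points
and $2$ on pairs. Thus two points determine their line, and generation
from a basis gives $\phi(E)=3$. A set of rank two lies between a pair and
a line, and a set of rank three lies between a basis and $E$.
\end{IEEEproof}

The matroid $M$ is almost entropic if $r$ is. It is \emph{almost linear}
(almost multilinear in \cite{KY}) if for every $\epsilon>0$ there are a
positive integer $n$ and subspaces $W_i$, $i\in E$, of a vector space over
some field $\F$ such that $W_A=\sum_{i\in A}W_i$ satisfies
\begin{equation}\label{eq:approx}
 |\dim W_A-n\,r(A)|\le\epsilon n\quad\text{for all }A\subseteq E.
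\end{equation}
Taking direct sums makes $n$ as large as desired. We may also assume that
$\F$ is finite. To see this, list bases of the $W_i$ as the columns of a
matrix. The entries and the inverses of the nonzero minors generate a
finitely generated ring. Its quotient by a maximal ideal is a finite
field, and passing to this quotient preserves all ranks.

\begin{theorem}[K\"uhne and Yashfe \cite{KY}, Yashfe \cite{Yashfe}]
\label{thm:KY}
There are a finitely presented group with undecidable word problem and an
algorithm that maps each word $w$ to a finite family $\set F_w$ of partial
Dowling geometries, with the following properties.
\begin{enumerate}
\item If $w\ne1$, some member of $\set F_w$ is almost linear.
\item If $w=1$, no member of $\set F_w$ is almost entropic.
\end{enumerate}
\end{theorem}

The first part is proved in \cite[Section 9]{KY} and the second in
\cite[Section 7]{Yashfe}. These partial Dowling geometries are simple
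matroids of rank three in which every point lies on one of the three
lines spanned by pairs from a distinguished basis. They are therefore
generated planes, and we need nothing else about them.

\section{Conditional Disclosure of Secrets}\label{sec:cds}
Fix an odd integer $k\ge5$ and a generated plane $M$. We construct an
instance $\set I_k(M)$ in which the messages of an optimal scheme have
size $k+1$ when the secret has size $k$. The two messages of a qualified
pair then differ by at most one unit, given the secret. Unqualified pairs
will force certain messages to be far apart. This interplay is the
``noise and signal alignment'' of Li and Sun \cite{LS1,LS2}, who used it
to bound rates along paths. We attach paths to the incidence graph of $M$
so that equality in all of the bounds recovers $r$.

The inputs are as follows.
\begin{itemize}
\item Alice has an input $o$, and Bob has an input $i$ for each point
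$i\in E$.
\item For each pair $\pi=(L,i)$, where $L$ is a line and $i\notin L$ is a
point, there are inputs $x_{\pi,0},\dots,x_{\pi,k-2}$. Those with even
index belong to Alice and those with odd index to Bob.
\item Each party has one dummy input.
\end{itemize}
The qualified pairs are $\{o,i\}$ for all $i\in E$ and, for each
$\pi=(L,i)$,
\begin{align*}
 &\{x_{\pi,0},i'\}, && i'\in L,\\
 &\{x_{\pi,j},x_{\pi,j+1}\}, && 0\le j\le k-3.
\end{align*}
For each $\pi=(L,i)$ there are three unqualified pairs,
\begin{equation}\label{eq:unq}
 \{x_{\pi,k-5},i\},\quad \{x_{\pi,k-3},i\},\quad
 \{x_{\pi,k-5},x_{\pi,k-2}\}.
\end{equation}
In addition, each dummy input forms an unqualified pair with every input
of the other party. This ensures that every single message is private.
Each listed pair contains one input of each party, and no pair is listed
as both qualified and unqualified.

\begin{theorem}\label{thm:direct}
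We have $C(\set I_k(M))\le k/(2k+2)$. If equality holds, then $M$ is
almost entropic.
\end{theorem}
\begin{IEEEproof}
Write the optimal cost as $1+\delta/k$, and take a profile $g$ with
$\kappa=k$. Then $g(v)\le k+\delta$ for all $v$. By Lemma~\ref{lem:key},
\begin{equation}\label{eq:step}
 g(u|v)\le\delta \quad\text{and}\quad g(v|u)\le\delta
\end{equation}
for every qualified pair $\{u,v\}$.

Fix $\pi=(L,i)$ and put $x=x_{\pi,0}$, $a=x_{\pi,k-3}$, $b=x_{\pi,k-2}$
and $c=x_{\pi,k-5}$. The set $ab$ is revealing, while $cb$, $ci$ and $ai$
are private by (\ref{eq:unq}). First,
\[
 h(a|c)\ge h(a|cb)=k+g(a|cb)\ge k.
\]
Next, privacy of $ci$ gives $h(i|c)=g(i|c)$, and conditioning on $S$ gives
$h(i|ac)\ge g(i|ac)$. Thus $h(a;i|c)\le g(a;i|c)$. Privacy of $ai$ gives
\[
 h(a|ci)\le h(a|i)=g(a|i)\le g(c|i)+g(a|ci).
\]
Adding the last two bounds, we obtain
\begin{equation}\label{eq:cycle}
 k\le h(a|c)\le g(a|c)+g(c|i).
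\end{equation}
Applying (\ref{eq:step}) along the path yields $g(a|c)\le2\delta$ and
$g(c|x)\le(k-5)\delta$. So (\ref{eq:cycle}) implies
\begin{equation}\label{eq:far}
 g(x|i)\ge k-(k-3)\delta .
\end{equation}
For any $i'\in L$, consecutive terms of $x,i',o,i$ form qualified pairs,
so $g(x|i)\le3\delta$. Comparison with (\ref{eq:far}) gives $\delta\ge1$,
which is the claimed bound on the capacity.

Now suppose that $\delta=1$, and let $f=g(\cdot|o)$. From (\ref{eq:step})
and (\ref{eq:far}),
\[
 f(x|i)\ge g(x|i)-g(o|i)\ge 3-1=2 .
\]
On the other hand, for every $i'\in L$,
\[
 f(x)\le f(xi')=f(i')+f(x|i')\le 1+1 .
\]
All of these inequalities must be equalities. Hence $f(x)=2$ and
$f(x;i)=0$, and for every $i'\in L$ we have $f(i')=1$ and $f(i'|x)=0$.
Since $x$ determines all points of $L$, it follows that
\begin{equation}\label{eq:incidence}
 f(L)\le2\quad\text{and}\quad f(i;L)=0 .
\end{equation}

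Every line misses some point and every point lies on some line. Therefore
$f=1$ on all points and $f\le2$ on all lines. Let $\{i_1,i_2,i_3\}$ be a
basis. The point $i_1$ is off the line through $i_2,i_3$, and $i_2$ is off
the line through $i_1,i_3$. By (\ref{eq:incidence}),
$f(i_1;i_2i_3)=f(i_2;i_3)=0$, so $f(i_1i_2i_3)=3$. Lemma~\ref{lem:plane}
shows that the restriction of $f$ to $E$ is $r$. As $f$ is almost
entropic, so is $M$.
\end{IEEEproof}

For the converse, the message of $x_{\pi,0}$ must lie within one unit of
the message of each point of $L$, yet three units away from that of $i$.
A subspace arrangement alone separates them by too little. We obtain the
remaining distance by pairing each subspace with its annihilator.

\begin{theorem}[Converse]\label{thm:converse}
If $M$ is almost linear, then $C(\set I_k(M))=k/(2k+2)$, and this rate is
approached by linear schemes.
\end{theorem}
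\begin{IEEEproof}
Take subspaces satisfying (\ref{eq:approx}) over a finite field $\F$, with
$\epsilon$ small and $n$ large. Put $V=W_E$ and
\[
 \Lambda_A=W_A\oplus W_A^\perp\subseteq V\oplus V^*,
\]
where $W_A^\perp$ is the annihilator of $W_A$. Every $\Lambda_A$ has
dimension $\dim V$. If $A\subset A'$ and $r(A')=r(A)+1$, then
$\Lambda_A\cap\Lambda_{A'}=W_A\oplus W_{A'}^\perp$ has dimension at least
$(2-3\epsilon)n$. For $\pi=(L,i)$, the space
\[
 \Lambda_L\cap\Lambda_i=(W_L\cap W_i)\oplus W_{L\cup\{i\}}^\perp
\]
has dimension at most $3\epsilon n+2\epsilon n$. Let $\Lambda_\pi$ be a
complement of it in $\Lambda_L$. Then $\Lambda_\pi\cap\Lambda_i=0$, and
\begin{align}
 \dim\Lambda_\pi&\ge(3-6\epsilon)n,\label{eq:d1}\\
 \dim(\Lambda_\pi\cap\Lambda_{i'})&\ge(2-8\epsilon)n,
   \quad i'\in L,\label{eq:d2}\\
 \dim(\Lambda_\emptyset\cap\Lambda_{i'})&\ge(2-3\epsilon)n,
   \quad i'\in E.\label{eq:d3}
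\end{align}

Let $m=\lfloor(1-5\epsilon)n\rfloor$ and let $\K$ be the extension of $\F$
of degree $m$. The secret is $S=(S_1,\dots,S_k)\in\K^k$. Write
$S'=(S_1,S_{k-1},S_k)$. The randomness consists of independent uniform
variables
\[
 R_1,\dots,R_{k-2},\,T_1,\dots,T_{k-3}\in\K,\qquad
 \zeta\in(V\oplus V^*)^* .
\]
Choose distinct elements $\alpha_o$ and $\alpha_i$, $i\in E$, of $\K$, and
distinct $\beta_0,\beta_1,\beta_2\in\K$. For $\ell=0,1,2$ put
$Y_\ell=\zeta+\Psi_\ell S'$, where
$\Psi_\ell:\K^3\to(V\oplus V^*)^*$ is an $\F$-linear map chosen below.

Dummy inputs send nothing. The messages for $o$ and for a point $i$ are
\begin{align*}
 X_o&=\big((R_s+\alpha_oS_s)_{1\le s\le k-2},\;
           Y_0|_{\Lambda_\emptyset}\big),\\
 X_i&=\big((R_s+\alpha_iS_s)_{1\le s\le k-2},\;Y_1|_{\Lambda_i}\big).
\end{align*}
For $x_{\pi,j}$ with $\pi=(L,i)$, let $\ell=j\bmod3$. Let
$\alpha=\alpha_i$ if $j$ is even and $\alpha=\alpha_o$ if $j$ is odd. The
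message consists of $Y_\ell|_{\Lambda_\pi}$ together with
\begin{align*}
 &R_s+\alpha S_s, && j<s\le k-2,\\
 &T_s+\beta_\ell S_{s+1}, && 1\le s\le\min(j,k-3).
\end{align*}
Every message contains at most $k-2$ elements of $\K$ and one functional
on a space of dimension at most $\dim V$. The cost is therefore at most
\[
 \frac{(k-2)m+(3+\epsilon)n}{km},
\]
which tends to $(k+1)/k$ as $\epsilon\to0$ and $n\to\infty$.

We first verify privacy. In a single message each mask occurs once, so
the pairs containing a dummy input are private. Consider
$\{x_{\pi,j},i\}$ with $j\in\{k-5,k-3\}$. As $j$ is even, any $R_s$ that
occurs in both messages masks the same value $\alpha_iS_s$. The $T_s$
occur in only one message. The restrictions of $\zeta$ to $\Lambda_\pi$
and $\Lambda_i$ are independent, because these spaces intersect trivially.
After repetitions are deleted, the pair is thus a uniform vector
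translated by a function of $S$, and it is private. In the pair
$\{x_{\pi,k-5},x_{\pi,k-2}\}$, both messages use the same $\ell$ and the
second contains no $R_s$. The same argument applies.

It remains to verify decoding. In the pairs $\{o,i'\}$ and
$\{x_{\pi,0},i'\}$, the two coefficients $\alpha$ differ, so subtraction
gives $S_1,\dots,S_{k-2}$. It also gives the restriction of
$(\Psi_1-\Psi_0)S'$ to the space in (\ref{eq:d3}) or (\ref{eq:d2}). We
require this restriction to be injective as a function of
$(S_{k-1},S_k)$, which has dimension $2m$ over $\F$.

In the pair $\{x_{\pi,j},x_{\pi,j+1}\}$, the common masks $R_s$ give
$S_{j+2},\dots,S_{k-2}$, and the common masks $T_s$ give
$S_2,\dots,S_{j+1}$. The pair also gives the restriction of
$(\Psi_\ell-\Psi_{\ell'})S'$ to $\Lambda_\pi$, for some $\ell\ne\ell'$. We
require this to be injective as a function of $S'$, which has dimension
$3m$.

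Choose $\Psi_0,\Psi_1,\Psi_2$ independently and uniformly. Each
requirement then concerns a uniformly random linear map. By
(\ref{eq:d1})--(\ref{eq:d3}), the dimension of its codomain exceeds that
of its domain by at least $2\epsilon n$. It fails to be injective with
probability at most $|\F|^{-2\epsilon n}$. The number of requirements does
not depend on $n$, so for large $n$ some choice meets them all.
Theorem~\ref{thm:direct} supplies the matching upper bound.
\end{IEEEproof}

The two directions combine with Theorem~\ref{thm:KY} to give our main
result.

\begin{theorem}\label{thm:cds}
For each fixed odd $k\ge5$, no algorithm decides whether a given CDS
instance has capacity equal to $k/(2k+2)$, or capacity at least
$k/(2k+2)$. In particular, this holds for the value $5/12$.
\end{theorem}
\begin{IEEEproof}
Given a word $w$, construct $\set I_k(M)$ for every $M\in\set F_w$. If
$w\ne1$, one of these instances has capacity $k/(2k+2)$ by
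Theorem~\ref{thm:converse}. If $w=1$, all have smaller capacity by
Theorem~\ref{thm:direct}. Either algorithm would solve the word problem.
\end{IEEEproof}

\section{Secret Sharing on Graphs}\label{sec:graphs}
A connected graph has an ideal scheme exactly when it is complete
multipartite \cite{BD}, and every other connected graph has information
ratio at least $3/2$ \cite{BDSV}. The undecidability of ideal secret
sharing \cite{KY} therefore does not carry over to graphs. Exact ratios
are known for trees \cite{CT}, cubes \cite{Cs} and certain regular graphs
of large girth \cite{CL}. These results match entropy bounds with
Stinson's decomposition construction \cite{St}. We use the same two
tools, and the proof of Lemma~\ref{lem:middle} below follows the
inductive style of \cite{BDDV,Cs}.

Let $M$ be a generated plane. We first construct a graph $B$ that
represents $M$ when each vertex $v$ has a prescribed share size $s(v)$. We
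then add gadgets that convert these individual limits into the common
limit $3$.

A \emph{test} is a basis or a line of $M$. The \emph{blocks} of a basis
are its three singletons, and the only block of a line is the line itself.
For points $i$, tests $t$ and blocks $J$ of $t$, the vertices of $B$ and
their sizes are
\[
\begin{array}{c|ccccc}
 v & p_i & q_t & z_i & y_{t,i}\ (i\in t) & x_{t,J}\\ \hline
 s(v) & 1 & 1 & 2 & 3 & 1+r(J)
\end{array}
\]
There are three kinds of edges.
\begin{itemize}
\item The \emph{working edges} are $z_iy_{t,i}$, and $x_{t,J}y_{t,i}$ for
$i\in J$.
\item The \emph{point layer} has one class for each point $i$, consisting
of $p_i$, $z_i$ and all $y_{t,i}$. Vertices in different classes are
joined.
\item The \emph{test layer} has one class for each test $t$, consisting of
$q_t$, all $y_{t,i}$ and all $x_{t,J}$. Vertices in different classes are
joined.
\end{itemize}

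Let $D$ be the graph on the subsets of $\{1,\dots,7\}$ of sizes three and
four, with adjacency given by inclusion. It is $4$-regular, with $70$
vertices and $140$ edges. A \emph{gadget} is a copy of $D$ with a new
pendant vertex attached to each of its vertices. To obtain $G(M)$, take
$3-s(v)$ new gadgets for each vertex $v$ of $B$, and join $v$ to one
vertex of the copy of $D$ in each of them.

Let $g$ be a profile of $G(M)$ with $\kappa=1$. Suppose that
$b_1,\dots,b_m$ form an independent set, and that $a_j$ is adjacent to
$b_j$ and to no other $b_l$. Lemma~\ref{lem:key} and the chain rule give
\begin{equation}\label{eq:matching}
 g(a_1\cdots a_m;b_1\cdots b_m)\ge
 \sum_{j=1}^m g(a_j;b_j|b_1\cdots b_{j-1})\ge m .
\end{equation}

\begin{lemma}\label{lem:middle}
If a set $A$ of vertices in a copy of $D$ spans $e(A)$ edges, then
$\sum_{c\in A}g(c)\ge g(A)+e(A)$.
\end{lemma}
\begin{IEEEproof}
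We use induction on $|A|$, the case $|A|\le1$ being trivial. Choose
$\tau\in\{1,\dots,7\}$ belonging to some members of $A$ but not to all.
Let $A_1$ consist of those containing $\tau$, and let
$A_0=A\setminus A_1$. Each edge between $A_0$ and $A_1$ joins a triple $a$
to $a\cup\{\tau\}$. The four-element endpoints form an independent set,
and each such triple is adjacent to just one of them. By
(\ref{eq:matching}), $g(A_0;A_1)\ge e(A)-e(A_0)-e(A_1)$. Add this to the
inequalities for $A_0$ and $A_1$.
\end{IEEEproof}

\begin{proposition}\label{prop:direct}
We have $\sigma(G(M))\ge3$. If equality holds, then $M$ is almost
entropic.
\end{proposition}
\begin{IEEEproof}
Consider a gadget, with copy $D$ and set of pendant vertices $\Pi$. By
(\ref{eq:matching}), $g(D)\ge g(D;\Pi)\ge70$. By Lemma~\ref{lem:middle},
\[
 70\,\sigma(G(M))\ge 140+g(D)\ge210 .
\]
This proves the bound. Assume from now on that $\sigma(G(M))=3$. Then
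$g(D)=70$, so $\Pi$ determines $D$ in every gadget.

Let $g'$ be $g$ conditioned on all pendant vertices. Suppose that $v\in B$
is joined to $c_1,\dots,c_m$, where $m=3-s(v)$, and let
$\Pi_1,\dots,\Pi_m$ be the pendant sets of the corresponding gadgets.
Since $\Pi_j$ determines $c_j$, Lemma~\ref{lem:key} gives
\[
 g(v;\Pi_j|\Pi_1\cdots\Pi_{j-1})\ge g(v;c_j|\Pi_1\cdots\Pi_{j-1})\ge1 .
\]
Hence $g'(v)\le s(v)$. An independent set of $B$ remains independent when
all pendant vertices are added. So Lemma~\ref{lem:key} also gives
\begin{equation}\label{eq:edge}
 g'(u;v|P)\ge1
\end{equation}
whenever $uv$ is an edge of $B$ and $Pu$, $Pv$ are independent sets of
$B$.

We next remove the two layers. As $g'(p_i)\le1$, (\ref{eq:edge}) shows
that $g'(p_i)=1$ and that every neighbor of $p_i$ determines it. The $p_i$
therefore determine one another, and every vertex of the point layer
determines them all. The same holds for the $q_t$ and the test layer.
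Moreover, $g'(p_i|q_t)\ge g'(p_i;p_{i'}|q_t)\ge1$ for $i'\ne i$, so
$g'(p_iq_t)=2$. It follows that $f=g'(\cdot|p_iq_t)$ does not depend on
$i$ or $t$, and that
\[
 f(z_i)\le1,\qquad f(y_{t,i})\le1,\qquad f(x_{t,J})\le r(J).
\]

Apply (\ref{eq:edge}) to the working edges at $y_{t,i}$, with
$P=\{p_i,q_t\}$. This shows that, under $f$, the vertices $z_i$ and
$y_{t,i}$ determine each other, and $x_{t,J}$ determines $z_i$ for all
$i\in J$. Define $\phi(A)=f(\{z_i:i\in A\})$. Then $\phi\le1$ on points
and $\phi\le2$ on lines.

Finally, let $t=\{i,j,l\}$ be a basis. Apply (\ref{eq:edge}) to the edge
$x_{t,\{i\}}y_{t,i}$ with $P=\{p_i,q_t,x_{t,\{j\}},x_{t,\{l\}}\}$. We
obtain
\[
 \phi(i|jl)\ge f(y_{t,i}|x_{t,\{j\}}x_{t,\{l\}})\ge1 .
\]
This holds for each of the three points, so $\phi(t)=3$. By
Lemma~\ref{lem:plane}, $r=\phi$, which is almost entropic.
\end{IEEEproof}

\begin{proposition}[Converse]\label{prop:converse}
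If $M$ is almost linear, then $\sigma(G(M))=3$, and this cost is
approached by linear schemes.
\end{proposition}
\begin{IEEEproof}
Take subspaces satisfying (\ref{eq:approx}) over a finite field $\F$, with
$\epsilon$ small and $n$ large, and let $N$ be the number of bases of $M$.
For each basis $t$ containing $i$, the space
$W_i\cap W_{t\setminus\{i\}}$ has dimension at most $3\epsilon n$. We can
therefore choose $W_i'\subseteq W_i$ of dimension
$m=\lfloor(1-(3N+1)\epsilon)n\rfloor$ that meets all of these spaces
trivially. Let $\zeta$ be a uniform functional on $W_E$, and put
$K_i=\zeta|_{W_i'}$. We identify its range with the extension $\K$ of $\F$
of degree $m$. The three keys of any basis are independent and uniform.
The keys of a block $J$ are jointly described by at most
$(r(J)+\epsilon)n$ symbols of $\F$.

We share $S\in\K$ through the following component schemes, using
independent randomness for each.
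\begin{itemize}
\item For the working edges, give $K_i$ to $z_i$, give $K_i+S$ to
$y_{t,i}$, and give $(K_i)_{i\in J}$ to $x_{t,J}$.
\item For each layer, draw a uniform $R\in\K$ and assign distinct
$\alpha\in\K$ to the classes. Give $R+\alpha S$ to each vertex of a class.
\item Orient each copy of $D$ along an Euler tour. Give each of its
vertices $c$ a uniform $R_c\in\K$. Give $R_c+S$ to the two out-neighbors
of $c$, to its pendant vertex, and to its neighbor in $B$ if it has one.
\end{itemize}
Every edge recovers $S$ from one component. A vertex of $D$ receives $3m$
symbols, a pendant vertex receives $m$, and a vertex of $B$ receives at
most $(3+\epsilon)n$. Thus the cost tends to $3$.

The components are independent given $S$, so it suffices to check that an
independent set $A$ is private in each of them. The set $A$ meets at most
one class of each layer, and it cannot hold both $R_c$ and $R_c+S$. This
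leaves the working component. If $A$ contains no vertex $y_{t,i}$, it sees
only keys. Suppose that it contains $y_{t,i}$. The two layers then exclude
every other $y$-vertex, every $z_j$ with $j\ne i$, and every $x$-vertex of
another test. The working edges exclude $z_i$ and the $x$-vertex of $t$
whose block contains $i$. So $A$ sees $K_i+S$ and, if $t$ is a basis, at
most the other two keys of $t$. This view is independent of $S$.
\end{IEEEproof}

Applying Propositions \ref{prop:direct} and \ref{prop:converse} to the
members of $\set F_w$, exactly as in the proof of Theorem~\ref{thm:cds},
gives the following.

\begin{theorem}\label{thm:graph}
No algorithm decides whether a given graph has worst-case information
ratio at most $3$.
\end{theorem}

\section{Implications and conclusion}\label{sec:implications}
Conditioning a linear rank function gives a linear rank function over the
same field. Hence, when the proofs of Theorem~\ref{thm:direct} and
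Proposition~\ref{prop:direct} are applied to linear schemes, they show
that $M$ is almost linear over the fields used by those schemes. The two
converses also preserve the field. The following statements therefore
hold both for CDS and for secret sharing on graphs.

\begin{enumerate}
\item \emph{The linear problems are undecidable.} In the first case of
Theorem~\ref{thm:KY}, linear schemes approach the threshold. In the second
case, no schemes do.

\item \emph{The linear optimum depends on the characteristic.} The Fano
and non-Fano matroids are generated planes, representable over $\F_2$ and
$\F_3$ respectively. The first violates a linear rank inequality valid in
every odd characteristic, and the second violates one valid in
characteristic two \cite{BKL}. Thus linear schemes approach the threshold
for the first only in characteristic two, and for the second only in odd
characteristic.

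\item \emph{Linear schemes can be suboptimal over every field.} Following
the idea of \cite{DFZ}, take the disjoint union of the two instances (or
graphs) just described. By the previous item, linear schemes stay bounded
away from the threshold. Now take a binary scheme for one part and a
ternary scheme for the other, with independent randomness. Repeat each
until the logarithms of the two secret space sizes have ratio close to
one, and embed a common secret set in both spaces. Privacy and decoding
hold for each value of the secret, so the resulting schemes approach the
threshold.

\item \emph{No finite linear programming bound is always tight.} The
Shannon inequalities, together with any fixed finite list of further
rational information inequalities, give a computable rational bound. If
it were always tight, Theorem~\ref{thm:cds} or Theorem~\ref{thm:graph}
would fail.
\end{enumerate}

The undecidable values $k/(2k+2)$ converge to $1/2$. The characterization
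of capacity $1/2$ in \cite{LS1} therefore cannot be extended to an
effective description of the capacity on any interval ending at $1/2$.

Our results concern exact thresholds. They do not rule out an algorithm
that approximates either optimum to a prescribed accuracy. Our CDS
instances also leave some input pairs unconstrained, as the model of
\cite{LS1} permits, and we do not know whether Theorem~\ref{thm:cds} has
an analogue when every pair is qualified or unqualified. For graphs,
thresholds below $3/2$ are decidable and the threshold $3$ is not. It
would be interesting to locate the transition between the two.

\end{document}
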